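# A Faster Algorithm for Maximum Cuts and $T$-joins of Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A maximum cut of a planar graph is found by solving a $T$-join problem, which is a form of weighted nonbipartite matching. Since 1990 the best-known time bound has been $\widetilde O(n^{3/2})$, even for unweighted graphs.

We present a Las Vegas algorithm that finds a maximum cut of an unweighted planar graph in time $n^{4/3+o(1)}$, and in time $n^{5/4+o(1)}$ if the degrees are bounded. For integral weights of total magnitude $W$ the time is $n^{1+o(1)}W^{1/3}$. The bound $n^{4/3+o(1)}$ also holds for minimum cardinality $T$-joins, and so for the unweighted Chinese postman problem, in graphs that exclude a fixed minor. These bounds use the recent almost-linear algorithm for cardinality matching. With the planar matching algorithm of Mucha and Sankowski in its place, an unweighted maximum cut is found in time $O(n^{1.396})$.

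The algorithm is divide-and-conquer. The classical algorithm pays one augmenting path search for every vertex of a separator. Ours pays for the number of connected pieces of the separator, plus the square root of their total length.

## 1 Introduction

Maximum cut is NP-hard in general but can be solved in polynomial time on planar graphs. As shown by Orlova and Dorfman [OD] and Hadlock [H], it amounts to finding a minimum $T$-join in the dual graph. The $T$-join problem also contains the Chinese postman problem, and it reduces to minimum cost perfect matching [EJ]. We discuss the running time of these problems. Here $n$ and $m$ are the numbers of vertices and edges.

Two different methods lead to the exponent $3/2$ on planar graphs:

$$
\begin{cases}
O(n^{3/2}\log n) & \text{by separators [LT80, B, SWK]},\\
O(n^{3/2}\log nC) & \text{by scaling, for integral weights of magnitude}\le C\text{ [DPS]}.
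\end{cases}
$$

To our knowledge no smaller exponent has been published, even for unit weights and bounded degree. Recent work on planar cuts and on decoding still uses the first bound [GF, FSW, Baz].

Two neighboring problems have seen progress. For *bipartite* planar graphs, Asathulla et al. [AKLR] find a minimum cost perfect matching in time $\widetilde O(n^{4/3}\log C)$. Lahn and Raghvendra [LR] extend the approach to minor-free graphs, and Dong et al. [DGG] achieve nearly linear time in the planar case. For *cardinality* matching, Mucha and Sankowski [MS] achieve $O(n^{\omega/2})$ on planar graphs, where $\omega<2.372$ is the exponent of matrix multiplication. A recent preprint of OpenAI [O] achieves almost-linear time on all graphs. None of this applies directly to maximum cut. Even an unweighted instance gives a nonbipartite perfect matching problem with costs 0 and 1.

We lower the exponent for maximum cut. Our expected time bounds on simple planar graphs are

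$$
\begin{cases}
n^{4/3+o(1)} & G\text{ unweighted},\\
n^{5/4+o(1)} & G\text{ unweighted, of bounded degree},\\
n^{1+o(1)}\,W^{1/3} & \text{integral weights of either sign, } W=\sum_e|w(e)|\ge 1 .
\end{cases}
$$

They use [O] as a subroutine. Beating $3/2$ does not depend on that preprint, since with [MS] the first bound becomes $\widetilde O(n^{1+\omega/6})=O(n^{1.396})$. The third bound gives no improvement when $W\ge n^{3/2}$, so we do not settle the case of arbitrary weights.

The algorithm uses a separator $S$ as follows. The two sides are solved with the parity constraints on $S$ dropped. This may leave many vertices of $S$ with the wrong parity. But a $T$-join can move a parity error along any path. If $S$ consists of $a$ connected pieces of total length $b$, all but $a$ of the errors can be cancelled at cost $b$. We show that, as a consequence, the solution can be completed with $O(\sqrt b)$ cardinality matchings and $O(a+\sqrt b)$ augmenting path searches.

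The best separator for this measure is not the smallest one. An unweighted planar graph has a separator with $a=O(n^{1/3})$ and $b=O(n^{2/3})$. It may have far more than $\sqrt n$ vertices, yet it costs only $O(n^{1/3})$.

The ingredients have the following sources.

- Computing a maximum matching of tight edges between dual adjustments is a known form of Edmonds' algorithm [LP]. Huang and Kavitha [HK] and Pettie [P] use it to reduce maximum weight matching to cardinality matching.
- The tradeoff between dual adjustments and free vertices is the basis of the scaling algorithms of Gabow [G85] and Gabow and Tarjan [GT]. There the initial error is $\Theta(n)$. Here it is only the length of a separator.
- Wu and Zhong [WZ] solve subproblems with open boundaries and then resume the blossom algorithm, in a parallel decoder.
- The separator constructions are those of Lipton and Tarjan [LT79], Miller [M], and Plotkin, Rao and Smith [PRS].

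Our contribution is the bound $a+\sqrt b$ on the cost of a merge, and the choice of separators that minimizes it.

Section 2 presents the algorithm, and Section 3 proves the bound on a merge. Section 4 supplies the separators and concludes with the result for $T$-joins, Theorem 4.4. Section 5 deduces the result for cuts, Theorem 5.1. Appendix A implements one step of the algorithm by cardinality matching.

**Terminology.** For a function $f$ and a set $X$ we write $f(X)=\sum_{x\in X}f(x)$. Symmetric difference is $\oplus$, and $\widetilde O$ hides factors polylogarithmic in $m$. Weights fit in $O(1)$ machine words. A vertex is *free* in a matching $M$ if $M$ does not cover it, and $F(M)$ is the set of free vertices. A *$T$-join* is a set of edges whose odd-degree vertices are exactly those of $T$.

## 2 The $T$-join algorithm

The input is a connected multigraph $G=(V,E)$ with nonnegative integral weights $w$, and a set $T\subseteq V$ of even size. So a $T$-join exists. We may assume $E\neq\emptyset$. We may also assume there are no loops, by subdividing them.

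### Edmonds' algorithm

We review the facts needed from [E]; see also [LP, S]. Consider a graph whose edge costs $c$ are nonnegative *even* integers.

The *blossoms* form a laminar family of odd vertex sets of size at least 3. Each blossom $B$ comes with *cycle edges*. They form a spanning odd cycle of $B$ when the maximal blossoms properly inside $B$ are contracted. Each vertex $v$ has an integer $y(v)$, and each blossom $B$ has a nonnegative even integer $z(B)$. The *slack* of an edge is

$$
s(uv)=c(uv)-y(u)-y(v)+\sum_{B\ni u,v}z(B),
$$

and the edge is *tight* if its slack is 0. These objects and a matching $M$ form a *structured matching* if

- **(S1)** every slack is nonnegative;
- **(S2)** every edge of $M$ and every cycle edge is tight;
- **(S3)** every blossom $B$ contains $(|B|-1)/2$ edges of $M$, each a cycle edge of $B$ or of a blossom inside $B$.

**Lemma 2.1.** *For a structured matching and any matching $N$ of the same graph,*
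$$
c(M)+y(F(M))\le c(N)+y(F(N)).
$$

**Proof.** Let $Y$ be the sum of all $y$ values. Summing (S1) over $N$ gives
$$
c(N)+y(F(N))\ge Y-\sum_B z(B)(|B|-1)/2,
$$
since $B$ contains at most $(|B|-1)/2$ edges of $N$. By (S2) and (S3), equality holds for $N=M$. $\square$

We use three standard procedures.

*Rematching.* For any vertex $v$ of a blossom $B$, one can find in time $O(|B|)$ a perfect matching of $B-v$ that satisfies (S3) for $B$ and for all blossoms inside it.

*Cardinality search.* Given a matching and a set $R$ of free vertices, this search grows an alternating forest rooted at $R$, contracting odd cycles into blossoms. It takes time $\widetilde O(k)$ on a graph with $k$ vertices and edges. Either it finds an augmenting path starting in $R$, or it ends with every edge that leaves an outer node going to an inner node. Inner nodes are single vertices. Every vertex in an outer node is the end of an even alternating path from $R$.

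*Weighted search.* Given a structured matching, this search grows an alternating forest of tight edges rooted at all the free vertices. It uses grow, blossom and expand steps, and dual adjustments. An *adjustment by $\delta$* does the following:

- it adds $\delta$ to $y$ on outer vertices and subtracts $\delta$ on inner vertices;
- it adds $2\delta$ to $z$ on maximal outer blossoms and subtracts $2\delta$ on maximal inner blossoms.

The search maintains (S1)–(S3). It ends with an augmenting path of tight edges, unless an arbitrarily large adjustment becomes possible. Augmenting along the path preserves (S1)–(S3). The time is $O(k\log k)$ [GMG, G18].

In all our searches the roots have equal $y$ values. The ends of a tight edge have $y$ values of the same parity, since $c$ and $z$ are even. Thus

$$
\text{every edge joining two vertices of the forest has even slack.}\tag{2.1}
$$

In particular the weighted search makes only integral adjustments. So $y$ stays integral and $z$ stays even.

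### The matching graph

Each edge $e=uv$ of $G$ is represented by two vertices, a *port* of $u$ and a port of $v$. They are joined by the *link* of $e$, an edge of cost $2w(e)$.

Let $v$ have ports $p_1,\dots,p_d$. The *gadget* of $v$ consists of these ports, a path $l_1r_1l_2r_2\cdots l_dr_d$ on new vertices, and the edges $p_il_i$ and $p_ir_i$. If necessary we add one more vertex, adjacent to $l_1$, so that the gadget has an odd number of vertices exactly when $v\in T$. Gadget edges have cost 0.

Deleting any set of ports from a gadget leaves a graph with a Hamiltonian path. Say that $v$ is *correct* for an edge set $J$ if its degree in $J$ is odd exactly when $v\in T$. Then we have:

**(G)** Suppose the links of $J$, and no others, are matched. If $v$ is correct for $J$, the rest of its gadget has a perfect matching. Otherwise it has none, but it has a matching that misses just one vertex.

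For $U\subseteq V$ let $m_U$ be the number of edges with at least one end in $U$. The graph $H(U)$ consists of the gadgets of $U$, together with the link and both ports of each of these $m_U$ edges. It has size $O(m_U)$. If $G$ is plane and the ports of each vertex are numbered in rotation order, then $H(V)$ is planar.

A port in $H(U)$ that belongs to a vertex outside $U$ is an *exit*. An exit has degree one, so it lies in no blossom. No two exits are adjacent. We allow exits to stay free. Accordingly, every structured matching on $H(U)$ that we construct also satisfies

- **(S4)** every exit $x$ has $y(x)\le0$, with equality if $x$ is free.

A *root* is a free vertex that is not an exit. A *solution* for $U$ is a structured matching on $H(U)$ that satisfies (S4) and has no roots.

$H(V)$ has no exits. So by Lemma 2.1 a solution for $V$ is a minimum cost perfect matching. By (G) its links form a minimum weight $T$-join.

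### Overall algorithm: the recursion

Let $G[U]$ be connected. A set $S\subseteq U$ is a *separator* of $U$ if each component of $G[U]-S$ has at most $2|U|/3$ vertices.

**Definition 2.2.** A separator $S$ is an *$(a,b)$-separator* if there is a set $\Phi$ of edges, each with an end in $U$, such that

- $w(\Phi)\le b$, and
- at most $a$ components of the graph $(V,\Phi)$ meet $S$ and are contained in $U$.

The set $\Phi$ is used only in the analysis. When $|U|\le 2$ we take $S=U$, which is a $(2,0)$-separator.

Let $\mu\ge1$ be such that a maximum cardinality matching of any minor of $H(V)$ with $k$ vertices and edges can be found in expected time $\widetilde O(\mu k)$. We use two results.

- **[O]** A randomized algorithm, given a simple graph with $k$ vertices and edges, runs in time $k^{1+o(1)}$ and returns a maximum matching with probability at least $2/3$.
- **[MS]** A randomized algorithm finds a maximum matching of a planar graph with $k$ vertices in time $\widetilde O(k^{\omega/2})$.

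One cardinality search checks whether a matching is maximum, so either algorithm can be repeated until it succeeds. Thus we can always take $\mu=m^{o(1)}$. Without [O] we can take $\mu=m^{\omega/2-1}$ when $G$ is planar.

> **Algorithm** Solve$(U)$
>
> find an $(a,b)$-separator $S$ of $U$
>
> call Solve$(U_i)$ for each component $U_i$ of $G[U]-S$
>
> take the union of their solutions, and make every other vertex of $H(U)$ free with $y=0$
>
> **Phase 1:** execute $D=\max\{1,\lceil\sqrt{b/\mu}\,\rceil\}$ passes
>
> **Phase 2:** while a root exists, eliminate at least one by a weighted search

**Lemma 2.3.** *At the start of Phase 1, (S1)–(S4) hold on $H(U)$. Every free vertex has $y=0$. Every vertex in a gadget of $S$ has $y\le 0$.*

**Proof.** No edge of $G$ joins two different sets $U_i$, so the graphs $H(U_i)$ are vertex-disjoint. Let $Z$ consist of the exits of the graphs $H(U_i)$ and the vertices of $H(U)$ that lie in none of these graphs.

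Every vertex of $Z$ has $y\le0$, with equality if it is free. $Z$ contains all free vertices, all exits of $H(U)$, and all gadgets of $S$. This gives (S4) and the last two claims.

An edge of $H(U)$ that lies in no $H(U_i)$ has both ends in $Z$. Its cost is nonnegative, so its slack is too. The remaining conditions are inherited from the solutions for the $U_i$. $\square$

**Phase 1: algorithm.** A pass makes one dual adjustment by 1, after doing all the augmentations that stand in its way.

> **A pass**
>
> 1. While some maximal blossom has $z=0$, remove it from the family of blossoms.
>
> 2. Let $K$ be the graph of tight edges with every maximal blossom contracted. Call a node of $K$ *spare* if it is an exit with $y=0$, and *essential* otherwise. Find a matching of $K$ that misses as few essential nodes as possible, and covers each essential node covered by $M$. Make it the new $M$, rematching the covered blossoms.
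>
> 3. Do a cardinality search of $K$ from the uncovered essential nodes. Add the blossoms it forms to the family, with $z=0$.
>
> 4. Adjust the duals by 1.

Appendix A shows that the matching of step 2 exists.

**Phase 1: correctness.**

**Lemma 2.4.** *Suppose (S1)–(S4) hold and all roots have the same $y$ value. Then a pass preserves (S1)–(S4) and creates no new root. It increases $y$ by exactly 1 on each remaining root, and by at most 1 on every vertex.*

**Proof.** Step 1 changes no slack.

Before step 2, an uncovered essential node is a root or a blossom containing one, since free exits are spare. If such a node remains uncovered it keeps its free vertex. The only vertices that become free are spare exits. So step 2 preserves (S1)–(S4) and creates no root.

The search of step 3 finds no augmenting path, and it makes no spare node outer. In either event, flipping the alternating path would reduce the number of uncovered essential nodes. So at the end of step 3, every tight edge that leaves an outer node goes to an inner node. No free exit is in the forest.

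Now consider step 4. The slack is unchanged on an edge inside a maximal blossom, on an edge from an outer node to an inner node, and on an edge with neither end in the forest. This covers all matched edges and cycle edges, so (S2) holds. The slack decreases in only two cases.

- An edge from an outer node to a node outside the forest loses 1. It was not tight, so its slack was at least 1.
- An edge between two different outer nodes loses 2. It was not tight, so by (2.1) its slack was at least 2.

Thus (S1) holds. A maximal inner blossom is a node of $K$, so step 1 ensures it had $z\ge2$. An outer exit is not spare, so it had $y\le-1$. Hence $z$ stays nonnegative and (S4) holds. Finally, every remaining root is outer. $\square$

By Lemma 2.3 and induction, Lemma 2.4 applies to every pass.

**Phase 1: efficiency.** Blossoms are connected, so $K$ is a minor of $H(V)$. Appendix A implements step 2 with two maximum matchings of minors of $K$. The other steps take time $\widetilde O(m_U)$. So a pass takes expected time $\widetilde O(\mu m_U)$.

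**Phase 2: algorithm.** We want a weighted search that starts only at roots and respects (S4). For each search we enlarge $H(U)$ temporarily. The new edges have cost 0 and the new vertices have $y=0$.

- A free exit $x$ is matched to a new pendant vertex. Call $x$ a *target*.
- A matched exit $x$ gets a new pendant path $x,x',x''$, with $x'x''$ matched. Call $x'$ a *target*.

By (S4) the result is a structured matching. Its free vertices are exactly the roots.

Run the weighted search. If it finds an augmenting path, augment. But stop earlier if a grow step is about to add a target $t$ to the forest. In that case delete the mate of $t$. The path through the forest to $t$ is then an augmenting path of tight edges, and we augment along it. Finally delete all temporary vertices.

**Phase 2: correctness.** Targets stay outside the forest, so their $y$ values stay 0. For a matched exit $x$, condition (S1) on $xx'$ then keeps $y(x)\le0$. If the path ends at $x'$, then $x$ becomes free when $x'$ is deleted. In that case $y(x)=0$, since $xx'$ is tight. The edges at exits and temporary vertices are bridges, so none of these vertices enters a blossom.

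Hence (S1)–(S4) hold after each search. The number of roots decreases, and the remaining roots still have equal $y$ values.

It remains to rule out an unbounded adjustment. By (G), any $T$-join of $G$ gives a matching $N$ of $H(U)$ that misses only exits. Lemma 2.1 and (S4) show that the $y$ values of the roots always sum to at most $c(N)$.

We conclude that Solve$(U)$ returns a solution for $U$.

**Phase 2: efficiency.** Each search takes time $\widetilde O(m_U)$. The number of searches is at most the number of roots left by Phase 1.

## 3 Counting the roots

Phase 1 may start with a great many roots, since nearly all vertices in the gadgets of $S$ can be free. We show that few survive. Each survivor has gained $D$ in dual value. On the other hand there is a matching that costs little more than the initial one and misses at most $a$ vertices besides exits. Lemma 2.1 compares the two.

**Lemma 3.1.** *If $S$ is an $(a,b)$-separator, at most $a+2b/D$ roots remain after $D$ passes.*

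**Proof.** Let $M_0,y_0$ be the matching and vertex duals at the start of Phase 1. Let $M,y$ be those after $D$ passes, and let $\rho$ be the number of roots of $M$. The argument has three steps.

*The comparison matching.* Let $J_0$ be the set of edges whose links belong to $M_0$. The gadgets of $U-S$ are fully matched, so every vertex of $U-S$ is correct for $J_0$.

Take $\Phi$ as in Definition 2.2. Choose a *sink* in each component of $(V,\Phi)$ that meets $S$. It is a vertex outside $U$ if the component has one, and otherwise a vertex of $S$. At most $a$ sinks belong to $U$.

For each vertex of $S$ that is not correct for $J_0$, take a path in $\Phi$ from it to its sink. Let $\Phi'\subseteq\Phi$ be the symmetric difference of these paths, and let $J=J_0\oplus\Phi'$. Every vertex of $U$ other than a sink is correct for $J$. Also $w(J)\le w(J_0)+b$.

Every edge of $J$ has its link in $H(U)$. By (G) these links extend to a matching $N$ of $H(U)$ with

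$$
c(N)\le c(M_0)+2b.\tag{3.1}
$$

Apart from exits, $N$ misses at most $a$ vertices, all of them in gadgets of $S$.

*The final duals.* By Lemmas 2.3 and 2.4, each root of $M$ has $y=D$, and each vertex in a gadget of $S$ has $y\le D$. With (S4) this gives $y(F(M))=\rho D$ and $y(F(N))\le aD$. So Lemma 2.1 gives

$$
c(M)+\rho D\le c(N)+aD.\tag{3.2}
$$

*The initial duals.* Lemma 2.3 shows $y_0(F(M_0))=0$. A free vertex of $M$ is either an exit or a root of $M_0$, so $y_0(F(M))\le0$. Apply Lemma 2.1 to the initial structured matching, with $M$ as the other matching. This gives

$$
c(M_0)\le c(M).\tag{3.3}
$$

Adding (3.1)–(3.3) gives $\rho D\le 2b+aD$. $\square$

Our choice of $D$ has $\mu D\le\mu+\sqrt{\mu b}$ and $b/D\le\sqrt{\mu b}$. So the time bounds for the two phases give the following.

**Corollary 3.2.** *Apart from finding the separator and making the recursive calls, Solve$(U)$ uses expected time*
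$$
\widetilde O\big(m_U\,(\mu+a+\sqrt{\mu b}\,)\big).
$$

## 4 Separators

Throughout this section $G[U]$ is connected, $|U|\ge 3$, and $\ell$ is a positive integer.

### Planar graphs

We use the fundamental cycle lemma of [LT79] in the following form. Given a rooted spanning tree of a planar graph, one can find in linear time two tree paths from the root whose vertices together form a separator.

**Lemma 4.1.** *If $G$ is planar and $w(E)\le W$, a $(W/\ell+2,\;2\ell)$-separator of $U$ can be found in time $\widetilde O(m_U)$.*

**Proof.** Compute a shortest path tree of $G[U]$ from an arbitrary vertex, with distances $d$. For an offset $j\in\{0,\dots,\ell-1\}$, place $v$ in *slab* $\lfloor (d(v)+j)/\ell\rfloor$.

An edge $uv$ of $G[U]$ joins different slabs for at most $|d(u)-d(v)|\le w(uv)$ offsets. So for some offset at most $W/\ell$ edges join different slabs. The bad offsets of an edge form a cyclic interval, so such an offset can be found by sorting.

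Let $S_1$ contain one end of each of these edges. Each component of $G[U]-S_1$ lies in a single slab. Let $C$ be a largest component.

Let $Q_1,Q_2$ be the two separating paths of the shortest path tree. Distances are nondecreasing along $Q_i$. So the vertices of $Q_i$ in the slab of $C$ form a subpath $Q_i'$, possibly empty, of weight less than $\ell$. Define
$$
S=S_1\cup V(Q_1')\cup V(Q_2').
$$

A component of $G[U]-S$ inside $C$ avoids $Q_1$ and $Q_2$ entirely, so it has at most $2|U|/3$ vertices. Any other component has at most $|U|/2$ vertices, by the choice of $C$. Thus $S$ is a separator. Take $\Phi$ to be the edges of $Q_1'$ and $Q_2'$. $\square$

### Planar graphs with light faces

Miller [M] shows that a simple plane triangulation with $k$ vertices has a cycle of length $O(\sqrt k)$ whose vertices form a separator. The cycle can be found in linear time.

The faces of $G[U]$ may be heavy even when those of $G$ are light. This is why Definition 2.2 does not charge for components that reach outside $U$.

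**Lemma 4.2.** *Let $G$ be a simple plane graph in which the edges of each face have total weight at most $\varphi$. A $(1,\,O(\varphi\sqrt{|U|}))$-separator of $U$ can be found in time $O(m_U)$.*

**Proof.** Extend $G[U]$ to a simple triangulation by adding edges inside its faces. Let $S$ be the vertex set of Miller's cycle.

Consider $u\in S$ and its successor $u'$ on the cycle. They lie on a common face $f$ of $G[U]$. Choose a face $f'\subseteq f$ of $G$ that is incident to $u$. Put into $\Phi$ every edge of $f'$ that has an end in $U$. Doing this for all $u\in S$ gives $w(\Phi)\le\varphi|S|$.

If every vertex of $f'$ is in $U$, then $f'$ is a face of $G[U]$. So $f'=f$, and $\Phi$ connects $u$ to $u'$. Otherwise follow the boundary of $f'$ from $u$ to the first vertex outside $U$. This shows that $\Phi$ connects $u$ to $V-U$.

If the second case ever occurs, following the cycle shows that $\Phi$ connects every vertex of $S$ to $V-U$. If it never occurs, $S$ lies in one component of $(V,\Phi)$. $\square$

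### Graphs with an excluded minor

The next construction is that of Plotkin, Rao and Smith [PRS], which builds on Alon, Seymour and Thomas [AST]. We repeat it because we need the shape of the separator as well as its size.

**Lemma 4.3.** *Let $G$ have unit weights and no $K_h$ minor, for a fixed $h$. A $(|U|/\ell+h,\;O(\ell\log n))$-separator of $U$ can be found in time $O(m_U(1+|U|/\ell))$.*

**Proof.** Maintain a set $S_1\subseteq U$ and a collection of disjoint, pairwise adjacent trees in $G[U]$. Both are initially empty. Let $S$ consist of $S_1$ and the vertices of the trees. There are always fewer than $h$ trees, since $G$ has no $K_h$ minor.

Repeat the following while $G[U]-S$ has a component $C$ with more than $|U|/2$ vertices. First discard every tree that has no neighbor in $C$. After this $C$ is still a component. Then compute the breadth-first layers $L_0,\dots,L_d$ of $C$ from any vertex. Let $P_i$ and $Q_i$ be the numbers of vertices in the layers before and after $L_i$.

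*Case 1: some $0<i<d$ has $|L_i|\le\min\{P_i,Q_i\}/\ell$.* Add $L_i$ to $S_1$. The smaller side of $L_i$ has at least $\ell|L_i|$ vertices. It has at most $|U|/2$ vertices, so it is disjoint from every later $C$. Hence $|S_1|\le|U|/\ell$ at all times.

*Case 2: there is no such $i$.* Take any $0<i<d$. If $P_i\le Q_i$ then $P_{i+1}>(1+1/\ell)P_i$, and otherwise $Q_{i-1}>(1+1/\ell)Q_i$. So $d=O(\ell\log n)$.

Form a new tree from $L_0$ and the breadth-first paths to one neighbor of each existing tree. Enlarge it within $C$, if necessary, until it has at least $\min\{\ell,|C|\}$ vertices. It has $O(\ell\log n)$ edges. Add it to the collection.

Each iteration but the last shrinks $C$ by at least $\ell$ vertices, which gives the time bound. At the end $S$ is a separator. Take $\Phi$ to be the edges of the trees. $\square$

### The time bound

**Theorem 4.4.** *Solve$(V)$ finds a minimum weight $T$-join. Its expected time is*

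*(i) $\widetilde O\big(m(\mu+(\mu W)^{1/3})\big)$ if $G$ is planar and $w(E)\le W$, where $W\geq 1$;*

*(ii) $\widetilde O\big(m(\mu+\sqrt{\mu\varphi}\;m^{1/4})\big)$ if $G$ is plane and each face has weight at most $\varphi$;*

*(iii) $n^{4/3+o(1)}$ if $G$ is simple, has unit weights, and excludes a fixed minor.*

**Proof.** Section 2 proves correctness. The recursion has depth $O(\log n)$. The sets $U$ at a given depth are disjoint, so their values $m_U$ sum to at most $2m$. It remains to evaluate Corollary 3.2.

(i) Use Lemma 4.1 with $\ell=\lceil W^{2/3}\mu^{-1/3}\rceil$. Then $a+\sqrt{\mu b}=O((\mu W)^{1/3}+\sqrt\mu\,)$.

(ii) First make $G$ simple by replacing each edge $e$ with a path of three edges, of weights $w(e),0,0$. This preserves the weights of faces and of $T$-joins. Then use Lemma 4.2.

(iii) Here $m=O(n)$, and we take $\mu=n^{o(1)}$. Use Lemma 4.3 with $\ell=\lceil n^{2/3}\rceil$. Then $a+\sqrt{\mu b}\le n^{1/3+o(1)}$, and finding the separator takes time $O(m_Un^{1/3})$. $\square$

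A shortest Chinese postman tour is an Euler tour of the graph obtained by doubling a minimum $T$-join, for $T$ the set of odd-degree vertices [EJ]. So the bounds of the theorem hold for that problem too.

## 5 Maximum cuts

Now let $G$ be a simple planar graph with integral weights $w$ of either sign. Components can be treated separately, so assume $G$ is connected. We recall the standard reduction [H, B].

Embed $G$ in the plane, and identify its edges with those of the dual graph $G^*$. An edge set $X$ is a cut of $G$ exactly when every vertex of $G^*$ has even degree in $X$.

Let $E^+$ be the set of edges of positive weight. Let $T$ be the set of vertices of $G^*$ with odd degree in $E^+$. Then $X$ is a cut exactly when $J=X\oplus E^+$ is a $T$-join of $G^*$. Furthermore
$$
w(X)=w(E^+)-\sum_{e\in J}|w(e)|.
$$
So a minimum $T$-join of $G^*$ for the weights $|w|$ gives a maximum cut of $G$.

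$G^*$ has $O(n)$ edges, and the edges of a face of $G^*$ are the edges at a vertex of $G$. Thus Theorem 4.4(i)–(ii), with $\mu=n^{o(1)}$ or $\mu=O(n^{\omega/2-1})$, gives our main result.

**Theorem 5.1.** *Let $G$ be a simple planar graph with integral weights. Suppose their magnitudes sum to at most $W\ge1$ in total, and to at most $\varphi\ge1$ at each vertex. A Las Vegas algorithm finds a maximum cut of $G$ in expected time*
$$
n^{1+o(1)}\min\{\,W^{1/3},\;n^{1/4}\sqrt\varphi\,\}.
$$
*For unweighted graphs the time is $n^{4/3+o(1)}$, and it is $n^{5/4+o(1)}$ if the degrees are bounded. Using [MS] instead of [O], the time for unweighted graphs is $\widetilde O(n^{1+\omega/6})=O(n^{1.396})$.* $\square$

## A Covering the essential nodes

This appendix implements step 2 of a pass. Recall that spare nodes have degree at most one and are pairwise nonadjacent.

**Lemma A.1.** *Let $M$ be a matching of $K$. Among the matchings of $K$ that miss the fewest essential nodes, one covers every essential node that $M$ covers. It can be found with two maximum matching computations on minors of $K$, plus nearly linear time.*

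**Proof.** Let $K_0$ be $K$ with the spare nodes deleted, and let $N_0$ be a maximum matching of $K_0$. One cardinality search gives the Gallai–Edmonds decomposition [LP]. This is a set $A$ of nodes such that

- each odd component of $K_0-A$ is factor-critical;
- $N_0$ matches each even component perfectly;
- $N_0$ matches the nodes of $A$ into distinct odd components.

The odd components are the outer nodes of the search. So each can be rematched in linear time to miss any given node.

Call an odd component *stranded* if no spare node is adjacent to it. Form the bipartite graph between $A$ and the contracted stranded components. Let $N_1$ be a maximum matching of this graph, and suppose it misses $\delta$ stranded components.

By König's theorem there are a set $X\subseteq A$ and $|X|+\delta$ stranded components whose neighbors all lie in $X$. These are odd components of $K-X$, and they consist of essential nodes. So every matching of $K$ misses at least $\delta$ essential nodes.

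Next we attain this bound. View $N_0$ and $N_1$ as matchings between $A$ and the odd components. By the Mendelsohn–Dulmage theorem [S], their union contains a matching that covers $A$ and every component covered by $N_1$. It is found in linear time from the paths and cycles of $N_0\oplus N_1$.

Match each remaining odd component that is not stranded to an adjacent spare node. These spare nodes are distinct, since each has degree one. Complete the matching inside the odd components by rematching, and inside the even components by $N_0$. The resulting matching $N$ misses exactly $\delta$ essential nodes.

Finally let $x$ be an essential node that is covered by $M$ but not by $N$. It is the end of a path of $M\oplus N$. Flipping this path in $N$ covers $x$. Since $N$ is optimal, the flip must uncover an essential node. That node is the other end of the path, and $M$ misses it.

So different nodes $x$ lie on different paths. Flipping all of these paths gives the desired matching. $\square$
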